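\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\pscal}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf A convexity proof of the existence of a stable polarized vacuum
in the Bogoliubov-Dirac-Fock approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hainzl, Lewin and S\'er\'e proved that, in a weak external field, the
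Bogoliubov-Dirac-Fock energy has a unique minimizer, which describes a neutral
and self-consistent polarized vacuum. The main obstacle is the exchange term,
which is concave.

We give a short proof of their theorem. We subtract from the energy a
nonnegative term which vanishes on projectors and makes the functional convex.
Finite-rank variations then show that the minimizer of the convex functional
corresponds to a projector. Apart from textbook functional analysis, only
Kato's inequality is used. The resulting condition on the field and the
coupling constant is weaker than the original one and does not involve the
ultraviolet cut-off.
\end{abstract}

\section{Introduction}

In units where $\hbar$, $c$ and the electron mass equal $1$, a free
relativistic electron is governed by the Dirac operator
$$D^0=-i\boldsymbol{\alpha}\cdot\nabla+\beta$$
on $L^2(\R^3,\C^4)$, whose square is $1-\Delta$ \cite{Thaller}. In Dirac's
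picture every state of negative energy is occupied, so that the free vacuum is
the projector $P^0=\chi_{(-\infty;0)}(D^0)$. An external charge density $n$
deforms it into another projector $P$, and the deformation $Q=P-P^0$ produces a
field of its own. In the Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane
\cite{CI}, $Q$ minimizes an energy $\cE$ of Hartree-Fock type, and one expects
the self-consistent equation
\begin{equation}\label{scf}
P=\chi_{(-\infty;0)}(D_Q),\qquad
D_Q=D^0+\alpha(\rho_Q-n)\ast\frac1{|\cdot|}-\alpha\frac{Q(x,y)}{|x-y|}.
\end{equation}
Here $\alpha$ is the coupling constant and $\rho_Q$ is the density of $Q$.

For $n=0$ and $\alpha\leq4/\pi$, the stability of $P^0$ was deduced from Kato's
inequality by Chaix, Iracane and Lions \cite{CIL} and by Bach, Barbaroux,
Helffer and Siedentop \cite{BBHS}. The case $n\neq0$, with a momentum cut-off
$\Lambda$, was first solved by Hainzl, Lewin and S\'er\'e
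\cite[Theorem 3]{HLS1}. For a weak field and small $\alpha\sqrt{\log\Lambda}$,
they showed that $\cE$ has a unique minimizer, which solves \eqref{scf} and
carries no charge. They applied Banach's fixed-point theorem, after expanding
the spectral projector in powers of $\alpha$ and estimating every order in
weighted norms.

The simplest earlier proof that we know is the variational one of the same
authors \cite{HLS2} (see also the surveys \cite{ELS,GHLS}). It gives a
minimizer for any $n$ and any $\alpha<4/\pi$, and it has three parts. First,
$\cE$ is shown to be weakly lower semi-continuous, by localization in space and
commutator estimates. Next, a minimizer is identified as a solution of
\eqref{scf}. Finally, uniqueness in weak fields comes from the stability
criterion \cite[Theorem 2]{HLS1}. This criterion requires in turn a calculus of
generalized traces, and Hilbert-Schmidt estimates for the spectral projectors
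of perturbed Dirac operators. It is observed in \cite{HLS2} that existence is
much easier without the exchange term, since the energy is then convex.

Our point is that the full model can be reduced to a convex problem too. On
operators $0\leq\gamma\leq1$, the quantity
\begin{equation}\label{penalty}
\frac{\pi\alpha}{4}\tr\big(|\nabla|(\gamma-\gamma^2)\big),
\qquad|\nabla|=\sqrt{-\Delta},
\end{equation}
is nonnegative and vanishes on projectors. Subtracting it from the energy gives
a convex functional. It therefore suffices to prove that the minimizers of this
functional are projectors. This needs no expansion, no localization, no
Hilbert-Schmidt estimate on spectral projectors, and no property of the
generalized trace other than its definition.

Several ingredients have earlier sources. Convexifying a quadratic function of
$0$-$1$ variables with multiples of $x_i^2-x_i$ is a device of Hammer and Rubin
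\cite{HR}, and \eqref{penalty} is an operator version of it. Its effect on the
mean-field operator is a level shift, as in Hartree-Fock computations
\cite{CLB} but with the opposite sign. The use of mixed states, together with
the cancellation of the direct and exchange terms on a single orbital, goes
back to Lieb \cite{Lieb}. The bound on the exchange term is that of
\cite{CIL,BBHS}, and a spectral gap is already obtained in \cite{HLS2} by
comparing a minimizer with the free vacuum. We have not seen the
convexification applied to the BDF energy before.

Section \ref{sec:model} contains the definitions and statements, and Section
\ref{sec:proof} the whole proof. The Appendix only serves to compare our
hypothesis with the explicit constants of \cite{HLS1}.

\section{Model and main results}\label{sec:model}

\subsection{The Bogoliubov-Dirac-Fock model}

The setting is that of \cite{HLS1}. Given $\Lambda>0$, all operators act on
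$$\cH_\Lambda=\big\{u\in L^2(\R^3,\C^4)\ |\
\operatorname{supp}\widehat u\subset B(0,\Lambda)\big\}=\cH^0_+\oplus\cH^0_-,$$
where $\cH^0_-=P^0\cH_\Lambda$ and $\cH^0_+=(1-P^0)\cH_\Lambda$. On this space
$D^0$, $P^0$ and $|\nabla|$ are bounded and commute, and
$|D^0|=\sqrt{1+|\nabla|^2}$. We write $\Gamma_{++}=(1-P^0)\Gamma(1-P^0)$ and
$\Gamma_{--}=P^0\Gamma P^0$, and we let $\gS_2$ be the Hilbert-Schmidt class of
$\cH_\Lambda$. The space $\gS_1^{P^0}$ consists of the $\Gamma\in\gS_2$ whose
two diagonal blocks are trace class. For such operators,
$$\tr_{P^0}(\Gamma):=\tr(\Gamma_{++})+\tr(\Gamma_{--}).$$

The density $\rho_\Gamma(x)=\tr_{\C^4}\Gamma(x,x)$ of $\Gamma\in\gS_2$ has
Fourier transform
$$\widehat{\rho_\Gamma}(k)=(2\pi)^{-3/2}\int_{|p|\leq\Lambda}
\tr_{\C^4}\widehat\Gamma(p+k/2,p-k/2)\,dp,$$
so $\Gamma\mapsto\rho_\Gamma$ is continuous from $\gS_2$ to $L^2(\R^3)$ by the
Cauchy-Schwarz inequality. For real functions $f,g$ and self-adjoint operators
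$A,B$, the direct and exchange forms are
$$D(f,g)=4\pi\int\frac{\overline{\widehat f(k)}\,\widehat g(k)}{|k|^2}\,dk,
\qquad
X(A,B)=\iint\frac{\tr_{\C^4}\big(A(x,y)B(x,y)^*\big)}{|x-y|}\,dx\,dy.$$
Both are real, symmetric and nonnegative. Charge densities are taken in
$$\gC=\{f\in L^2(\R^3,\R)\ |\ D(f,f)<\infty\},\qquad
\|f\|_\gC^2=\int\frac{1+|k|^2}{|k|^2}|\widehat f(k)|^2\,dk.$$
Given $n\in\gC$, the BDF energy is
\begin{equation}\label{energy}
\cE(\Gamma)=\tr_{P^0}(D^0\Gamma)-\alpha D(\rho_\Gamma,n)
+\frac\alpha2D(\rho_\Gamma,\rho_\Gamma)-\frac\alpha2X(\Gamma,\Gamma),
\end{equation}
where $\Gamma$ ranges over
$$\cG_\Lambda=\big\{\Gamma\in\gS_1^{P^0}\ |\ 0\leq P^0+\Gamma\leq1,\
\rho_\Gamma\in\gC\big\}.$$

\begin{definition}
A \emph{BDF-stable vacuum} is an orthogonal projector $P$ such that $P-P^0$
minimizes $\cE$ on $\cG_\Lambda$.
\end{definition}

The potentials in \eqref{scf} are understood to be compressed to $\cH_\Lambda$.
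In other words, with $\Pi_u=|u\rangle\langle u|$,
\begin{equation}\label{DQ}
\pscal{u,D_Qu}=\pscal{u,D^0u}+\alpha D(\rho_Q-n,|u|^2)-\alpha X(Q,\Pi_u),
\qquad u\in\cH_\Lambda.
\end{equation}
For $Q\in\cG_\Lambda$ this defines a bounded self-adjoint operator (see Section
\ref{sec:prelim}).

\subsection{Existence of a BDF-stable vacuum}

\begin{thm}[Existence and uniqueness]\label{main}
Let $\Lambda>0$, $\alpha\geq0$ and $n\in\gC$, and assume that
\begin{equation}\label{cond}
\delta:=1-\frac\pi4\,\alpha-\frac{\sqrt\pi}{2}\,\alpha\sqrt{D(n,n)}>0.
\end{equation}
Then $\cE$ has exactly one minimizer $Q$ on $\cG_\Lambda$. The operator
$P=P^0+Q$ is an orthogonal projector, hence the unique BDF-stable vacuum. It
solves \eqref{scf}, and $\tr_{P^0}(Q)=0$.
\end{thm}

\begin{cor}\label{cor}
Let $n\in\gC$ and $b\in(0;1)$. The conclusions of Theorem \ref{main} hold for
every $\Lambda>0$ as soon as
$$2\sqrt\pi\,\alpha\|n\|_\gC\leq b\qquad\text{and}\qquad
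0\leq\alpha\leq\max(1-b,\,1/7).$$
\end{cor}

\begin{proof}
Since $D(n,n)\leq4\pi\|n\|_\gC^2$, we have
$\delta\geq1-\frac\pi4\alpha-\frac{\sqrt\pi}2b$. This is positive for
$\alpha\leq1-b$, because $\frac\pi4<\frac{\sqrt\pi}2<1$. It is positive for
$\alpha\leq1/7$, because $\frac\pi{28}+\frac{\sqrt\pi}2<1$.
\end{proof}

\begin{remark}
Theorem 3 of \cite{HLS1} has the same conclusions and the same first
hypothesis. Its second hypothesis is $\alpha\leq\alpha_b(\Lambda)$, with
$\alpha_b(\Lambda)\sim C(1-b)/\sqrt{\log\Lambda}$ as $\Lambda\to\infty$. The
threshold constructed there is smaller than $1-b$ for every cut-off, as we
check in the Appendix. Corollary \ref{cor} therefore contains that theorem with
its explicit constants.
\end{remark}

\begin{remark}
The uniqueness condition of \cite[Theorem 1]{HLS2} can be written
$$\frac\pi4\,\alpha+\Big(\pi^{1/6}2^{11/6}
+\frac\pi2\sqrt{\frac{\alpha/2}{1-\pi\alpha/4}}\Big)\alpha\sqrt{D(n,n)}\leq1,
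\qquad\alpha<\frac4\pi,$$
and it also implies \eqref{cond}. On the other hand, we do not recover the
existence of minimizers in strong fields \cite{HLS2}, and we say nothing about
the convergence of the iteration used in \cite{HLS1}.
\end{remark}

\subsection{Idea of the proof of Theorem \ref{main}: a convex minorant}

Set $\kappa=\pi\alpha/4$, which is less than $1$ by \eqref{cond}. For
$\Gamma\in\cG_\Lambda$ and $\gamma=P^0+\Gamma$, we define
\begin{equation}\label{defF}
\boxed{\ \cF(\Gamma)=\cE(\Gamma)+\frac\alpha2D(n,n)
-\kappa\tr\big(|\nabla|(\gamma-\gamma^2)\big).\ }
\end{equation}
This functional is a sum of three nonnegative convex terms, and it has a
minimizer for soft reasons. One application of the Cauchy-Schwarz inequality
shows that its gradient $H$ at a minimizer is positive on $\cH^0_+$ and
negative on $\cH^0_-$. Hence $H$ has no kernel, which forces
$\gamma=\chi_{(-\infty;0)}(H)$. The last term of \eqref{defF} then vanishes,
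and we have minimized $\cE$ as well.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Preliminaries}\label{sec:prelim}

We use Kato's inequality \cite[Chapter V, (5.33)]{Kato}, \cite{Herbst}: for
$f\in H^{1/2}(\R^3)$ and $y\in\R^3$,
\begin{equation}\label{kato}
\int\frac{|f(x)|^2}{|x-y|}\,dx\leq\frac\pi2\pscal{f,|\nabla|f}.
\end{equation}

\begin{lemma}\label{lem:q}
On the self-adjoint elements of $\gS_2$, the symmetric form
$$q(A,B):=\frac\pi4\tr\big(|\nabla|(AB+BA)\big)-X(A,B)$$
is nonnegative and continuous. For every unit vector $u\in\cH_\Lambda$,
\begin{equation}\label{rankone}
q(\Pi_u,\Pi_u)+D(|u|^2,|u|^2)=\frac\pi2\pscal{u,|\nabla|u}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{kato} to each matrix entry of $A(\cdot,y)$, sum, and integrate in
$y$. This gives
$$0\leq X(A,A)\leq\frac\pi2\tr(|\nabla|A^2)
\leq\frac\pi2\Lambda\|A\|_{\gS_2}^2,$$
which proves the first claim. The second holds because $\Pi_u^2=\Pi_u$ and
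\[
X(\Pi_u,\Pi_u)=\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|}\,dx\,dy=D(|u|^2,|u|^2).
\qedhere
\]
\end{proof}

In particular $D(|u|^2,|u|^2)=X(\Pi_u,\Pi_u)\leq\pi\Lambda/2$ when $\|u\|=1$.
Thus self-adjoint operators of finite rank have their density in $\gC$, and the
form \eqref{DQ} is bounded by the Cauchy-Schwarz inequality.

The next lemma is a form of the familiar \emph{aufbau} principle (compare
\cite[Theorem 4]{BBHS}). We prove it by the classical Lyapunov argument.

\begin{lemma}\label{lem:aufbau}
Let $H$ be a bounded self-adjoint operator with $\ker H=\{0\}$, and let
$0\leq\gamma\leq1$. Assume that $\tr(HR)\geq0$ for every finite-rank operator
$R$ such that $0\leq\gamma+R\leq1$. Then $\gamma=\chi_{(-\infty;0)}(H)$.
\end{lemma}

\begin{proof}
For a unit vector $u$ and $t\in(0;1)$, the operator
$(1-t\Pi_u)\gamma(1-t\Pi_u)$ lies between $0$ and $1$, and differs from
$\gamma$ by a finite-rank operator. The hypothesis gives
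$$-t\pscal{u,(H\gamma+\gamma H)u}+O(t^2)\geq0,$$
and so $H\gamma+\gamma H\leq0$. Consequently
$t\mapsto\pscal{e^{-tH}v,\gamma e^{-tH}v}$ is nondecreasing for every vector
$v$. If $v$ is in the range of $\chi_{(0;\infty)}(H)$, this function tends to
$0$ as $t\to+\infty$. Hence $\pscal{v,\gamma v}\leq0$, that is, $\gamma v=0$.
The pair $(-H,1-\gamma)$ satisfies the same hypotheses, so $\gamma v=v$ on the
range of $\chi_{(-\infty;0)}(H)$. The two ranges span the whole space.
\end{proof}

\subsection{Minimization of $\cF$}

Consider the closed convex subset
$\cK_\Lambda=\{\Gamma\in\gS_2\ |\ 0\leq P^0+\Gamma\leq1\}$ of $\gS_2$. For
$\Gamma\in\cK_\Lambda$ and $\gamma=P^0+\Gamma$, expanding the square gives
\begin{equation}\label{square}
0\leq\gamma-\gamma^2=\Gamma_{++}-\Gamma_{--}-\Gamma^2.
\end{equation}
When $\Gamma\in\cG_\Lambda$ this operator is trace class, so \eqref{defF} makes
sense, and
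$\tr_{P^0}(D^0\Gamma)=\tr\big(|D^0|(\Gamma_{++}-\Gamma_{--})\big)$. If
$\alpha=0$, it follows that $\cE(\Gamma)\geq\|\Gamma\|_{\gS_2}^2$ and the
theorem holds with $Q=0$. From now on $\alpha>0$.

\begin{lemma}\label{lem:convex}
The functional $\cF$ is convex and attains its minimum on $\cG_\Lambda$. Every
minimizer $Q$ satisfies
\begin{equation}\label{apriori}
q(Q,Q)+D(\rho_Q-n,\rho_Q-n)\leq D(n,n).
\end{equation}
\end{lemma}

\begin{proof}
Let $L=|D^0|-\kappa|\nabla|$, a bounded operator with $L\geq1-\kappa>0$.
Inserting \eqref{square} in \eqref{defF}, we find
\begin{equation}\label{Fconvex}
\cF(\Gamma)=\tr\big(L^{1/2}(\Gamma_{++}-\Gamma_{--})L^{1/2}\big)
+\frac\alpha2\,q(\Gamma,\Gamma)+\frac\alpha2D(\rho_\Gamma-n,\rho_\Gamma-n).
\end{equation}
The right side is defined on all of $\cK_\Lambda$, with values in $[0;\infty]$,
and it is finite exactly on $\cG_\Lambda$. Each of its terms is nonnegative,
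convex and lower semi-continuous for the norm of $\gS_2$. Indeed, the first
one, written in an orthonormal basis, is a series of continuous linear
functions which are nonnegative on $\cK_\Lambda$. The second is covered by
Lemma \ref{lem:q}. The third is the supremum over $\varepsilon>0$ of the
continuous convex functions
$2\pi\alpha\int_{|k|>\varepsilon}|k|^{-2}
|\widehat{\rho_\Gamma}-\widehat n|^2\,dk$.

Moreover $\cF(\Gamma)\geq(1-\kappa)\|\Gamma\|_{\gS_2}^2$ by \eqref{square}. The
sublevel sets of $\cF$ are thus closed, convex and bounded in the Hilbert space
$\gS_2$. They are weakly compact, and so a minimizer $Q$ exists. The bound
\eqref{apriori} follows from $\cF(Q)\leq\cF(0)=\frac\alpha2D(n,n)$.
\end{proof}

\subsection{The minimizers of $\cF$ come from projectors}

\begin{prop}\label{prop:proj}
Let $Q$ be a minimizer of $\cF$ on $\cG_\Lambda$, and set
\begin{equation}\label{defH}
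\gamma=P^0+Q,\qquad
H=D_Q+\kappa\big(|\nabla|\gamma+\gamma|\nabla|-|\nabla|\big).
\end{equation}
Then
\begin{equation}\label{sign}
\pm\pscal{u,Hu}\geq\delta\|u\|^2\qquad\text{for all }u\in\cH^0_\pm.
\end{equation}
Furthermore $|H|\geq\delta$ and $\gamma=\chi_{(-\infty;0)}(H)$.
\end{prop}

\begin{proof}
For every self-adjoint $R$ of finite rank,
\begin{equation}\label{gradient}
\tr(HR)=\tr\big(L(R_{++}-R_{--})\big)+\alpha\,q(Q,R)+\alpha D(\rho_Q-n,\rho_R).
\end{equation}
By linearity it is enough to check this for $R=\Pi_u$. In that case it follows
from \eqref{DQ} and the two identities
\begin{align*}
\tr\big(L(R_{++}-R_{--})\big)
&=\pscal{u,D^0u}+\kappa\pscal{u,|\nabla|(2P^0-1)u},\\
\alpha\,q(Q,R)&=\kappa\pscal{u,(|\nabla|Q+Q|\nabla|)u}-\alpha X(Q,\Pi_u).
\end{align*}
If in addition $0\leq\gamma+R\leq1$, then $Q+tR\in\cG_\Lambda$ for $t\in[0;1]$.
By \eqref{Fconvex}, $\cF(Q+tR)$ is a polynomial in $t$ whose derivative at $0$
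is \eqref{gradient}. Since $Q$ is a minimizer, $\tr(HR)\geq0$ for all such $R$.

Now let $u\in\cH^0_\pm$ be a unit vector and put $s=\pscal{u,|\nabla|u}$. We
apply the Cauchy-Schwarz inequality for the nonnegative form $q\oplus D$ to the
pairs $(Q,\rho_Q-n)$ and $(\Pi_u,|u|^2)$. By \eqref{apriori} and
\eqref{rankone}, it gives
$$\big|q(Q,\Pi_u)+D(\rho_Q-n,|u|^2)\big|
\leq\sqrt{D(n,n)}\,\sqrt{\frac{\pi s}{2}}.$$
Also $\pscal{u,|D^0|u}\geq\sqrt{1+s^2}$ by Jensen's inequality. Taking
$R=\Pi_u$ in \eqref{gradient}, we obtain
$$\pm\pscal{u,Hu}\geq\sqrt{1+s^2}-\kappa s
-\frac{\sqrt\pi}2\,\alpha\sqrt{D(n,n)}\,\sqrt{2s}\geq\delta\sqrt{1+s^2},$$
because both $s$ and $\sqrt{2s}$ are at most $\sqrt{1+s^2}$. This proves
\eqref{sign}.

Finally, for $u=u_++u_-$ with $u_\pm\in\cH^0_\pm$,
$$\|u\|\,\|Hu\|\geq\operatorname{Re}\pscal{u_+-u_-,Hu}
=\pscal{u_+,Hu_+}-\pscal{u_-,Hu_-}\geq\delta\|u\|^2.$$
Therefore $|H|\geq\delta$, and Lemma \ref{lem:aufbau} applies.
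\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $Q$ be a minimizer of $\cF$ and let $H$ be as in \eqref{defH}. By
Proposition \ref{prop:proj}, $P=P^0+Q$ is the projector
$\chi_{(-\infty;0)}(H)$.

\medskip
\noindent{\bf Step 1: $Q$ is the unique minimizer of $\cE$.}
Let $Q'=P'-P^0$ be another minimizer of $\cF$. By convexity $(Q+Q')/2$ is one
too, so $P'$ and $\gamma=(P+P')/2$ are both projectors. Then
$0=\gamma-\gamma^2=(P-P')^2/4$, and $Q'=Q$. Consequently, for every
$\Gamma\in\cG_\Lambda$ different from $Q$, \eqref{defF} gives
$$\cE(\Gamma)+\frac\alpha2D(n,n)\geq\cF(\Gamma)>\cF(Q)
=\cE(Q)+\frac\alpha2D(n,n).$$

\medskip
\noindent{\bf Step 2: the self-consistent equation.}
Formula \eqref{defH} can be rearranged as
$$D_Q=H-\kappa P|\nabla|P+\kappa(1-P)|\nabla|(1-P).$$
Hence $D_Q$ commutes with $P$. On the range of $P$ we have
$D_Q\leq H\leq-\delta$, and on its kernel $D_Q\geq H\geq\delta$. This proves
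\eqref{scf}.

\medskip
\noindent{\bf Step 3: neutrality.}
This is a special case of the index formula for a pair of projectors
\cite{ASS}, which we verify directly. On $\cH^0_+\oplus\cH^0_-$, write
$$P=\begin{pmatrix}A_+&B\\ B^*&1-A_-\end{pmatrix},$$
where $A_+=Q_{++}$ and $A_-=-Q_{--}$ are trace class and $B$ is
Hilbert-Schmidt. The relation $P^2=P$ reads
$$A_+(1-A_+)=BB^*,\qquad A_-(1-A_-)=B^*B,\qquad A_+B=BA_-.$$
If $u\in\cH^0_+$ and $A_+u=u$, then $\pscal{u,Pu}=\|u\|^2$. Thus $Pu=u$ and
$\pscal{u,Hu}\leq0$, so $u=0$ by \eqref{sign}. Likewise, if $u\in\cH^0_-$ and
$A_-u=u$, then $Pu=0$ and $\pscal{u,Hu}\geq0$, so $u=0$. Since $A_\pm$ are
compact, the operators $1-A_\pm$ are invertible, and
$(1-A_+)^{-1}B=B(1-A_-)^{-1}$. Therefore
$$\tr A_+=\tr\big((1-A_+)^{-1}BB^*\big)=\tr\big(B(1-A_-)^{-1}B^*\big)
=\tr\big((1-A_-)^{-1}B^*B\big)=\tr A_-,$$
which means that $\tr_{P^0}(Q)=0$.\qed

\section*{Appendix: Comparison with the threshold of \cite{HLS1}}

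We check that the number $\alpha_b(\Lambda)$ defined in
\cite[Section 4.2]{HLS1} is smaller than $1-b$. By its definition, there is an
$x\in(b;1)$ such that
$$\alpha_b(\Lambda)\leq\frac{x-b}{\kappa_1(\Lambda)\,x}
\leq\frac{1-b}{\kappa_1(\Lambda)}.$$
In the notation of that paper, $\kappa_1(\Lambda)\geq\sqrt2\,C_R$, where
$$C_R=\frac1{2\pi^2}\inf_{0<\theta<2}\ \sup_{y\in\R^3}
\int_{\R^3}\frac{(1+4|y|^2)^{\theta/2}\,dz}{(1+4|z|^2)^{(1+\theta)/2}|z-y|^2}.$$
Put $y=re$ and $z=rv$ with $|e|=1$, and let $r\to\infty$. Fatou's lemma gives
$$C_R\geq\frac1{4\pi^2}\inf_{0<\theta<2}I(\theta),\qquad
I(\theta)=\int_{\R^3}\frac{dv}{|v|^{1+\theta}|v-e|^2}.$$
The function $I$ is convex, and the inversion $v\mapsto v/|v|^2$ shows that
$I(\theta)=I(2-\theta)$. Its minimum is therefore $I(1)=\pi^3$. Thus
$\kappa_1(\Lambda)\geq\sqrt2\,\pi/4>1$, as required.

\end{document}
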